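\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\smallskip\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cF{{\mathscr F}}
\def\O{{\mathscr O}}
\def\dR{{\mathrm{dR}}}
\def\syn{{\mathrm{syn}}}
\def\reg{{\mathrm{reg}}}
\def\dlog{\operatorname{dlog}}
\def\Per{\operatorname{Per}}
\def\Spec{\operatorname{Spec}}
\def\Ross{{\xi_{\mathrm{Ross}}}}
\def\ua{{\underline a}}
\def\ub{{\underline b}}
\def\ui{{\underline i}}
\def\wh#1{\widehat{#1}}
\def\wt#1{\widetilde{#1}}
\def\ot{\otimes}
\def\lra{\longrightarrow}

\begin{document}
\title{Syntomic regulators of the higher Ross symbols\\ and diagonals of power series}
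\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asakura expressed the syntomic regulators of the higher Ross symbols by $p$-adic
hypergeometric functions of logarithmic type. We give a short proof of his theorem by
taking the diagonal of the power series expansion of Kato's cocycle.
The proof uses no $F$-isocrystals, and it weakens the hypothesis
$p>\mathrm{lcm}(n_0,\ldots,n_d)$ to $p\nmid n_0\cdots n_d$.
\end{abstract}

\section{Introduction}
Let $d\geq1$ and $n_0,\ldots,n_d\geq2$, and choose roots of unity $\nu_k$ with $\nu_k^{n_k}=1$.
The {\it higher Ross symbol} of Asakura \cite{As1} is the Milnor symbol
\[
\Ross=\{f_0,\ldots,f_d\},\qquad f_k=\frac{1-x_k}{1-\nu_kx_k},
\]
on the {\it hypergeometric scheme}
\begin{equation}\label{U}
U_t:(1-x_0^{n_0})\cdots(1-x_d^{n_d})=t.
\end{equation}
Its Beilinson regulator is computed in \cite{As1}, and its syntomic regulator in \cite{As2}.
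The main theorem of the latter paper \cite[Theorem 5.5]{As2} is the formula
\begin{equation}\label{main-eq}
\frac{Q(\reg_\syn(\Ross|_{U_\alpha}),\eta_{-\ui})}{Q(\omega_\ui,\eta_{-\ui})}
=(1-\nu_0^{i_0})\cdots(1-\nu_d^{i_d})\,\cF^{(\sigma)}_\ua(t)|_{t=\alpha}.
\end{equation}
Here $Q$ is the cup-product pairing, $\omega_\ui$ is a regular $d$-form,
$\eta_{-\ui}$ is a unit root vector, and
$\cF^{(\sigma)}_\ua=G^{(\sigma)}_\ua/F_\ua$ is the $p$-adic hypergeometric function of
logarithmic type with parameters $a_k=1-i_k/n_k$. All of these are recalled below.

The proof in \cite{As2} goes by deformation.
The symbol gives an extension of filtered $F$-isocrystals \cite{AM},
and hence a differential equation for the regulator.
Setting up this equation takes a normal crossing model over $\mathbb P^1$,
the coherence of relative rigid cohomology,
and a computation of Frobenius in log crystalline cohomology.
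The constant of integration is then determined by the congruence relations of \cite{New}
together with the Riemann hypothesis over finite fields.
The same strategy is followed for curves in \cite{New} and, recently, in \cite{Ne}.
We know of no other proof of \eqref{main-eq}.

The aim of this paper is to prove \eqref{main-eq} by a direct computation
(Theorem \ref{main-2}). Put $u_k=1-x_k^{n_k}$, so that $t=u_0\cdots u_d$.
If we expand a $d$-form in the $u_k$ and keep the diagonal terms, we get a series in $t$,
its period. The key point is that the period divided by $F_\ua(t)$ is a $p$-adic analytic
function {\it with no $p$ in the denominator}. By continuity this remains true for $p$-adic
limits of algebraic forms, and in particular for the cocycle which defines the regulator.
For the Frobenius $u_k\mapsto c_ku_k^p$ this cocycle is a sum of $d+1$ products of
functions of one variable. Its period telescopes to $G^{(\sigma)}_\ua(t)$, constant term included.

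None of the tools listed for the proof in \cite{As2} is used.
We quote three things, each of which is already needed to give a meaning to
the left hand side of \eqref{main-eq}: Dwork's theorem on $F_\ua(t)/F_{\ua'}(t^p)$
(Theorem \ref{dwork}), the algebraic de Rham cohomology of \eqref{U} (Theorem \ref{deRham}),
and the definition and functoriality of the regulator on symbols (\S\ref{kato-sect}).
The analytic continuation of $\cF_\ua^{(\sigma)}(t)$, which gives a meaning to the right hand side,
comes out of the proof. Moreover, the hypothesis $p>\mathrm{lcm}(n_0,\ldots,n_d)$,
made in \cite{As2} when $d\geq2$, is not needed.

The ingredients have earlier sources.
Our period is the algebraic form of the integral over the vanishing torus in
\cite[Theorem 3.1]{As1}, and the analogy between this integral and the pairing with the unit
root vector is pointed out in \cite[Remark 5.4]{As2}.
The idea of reading the unit root part from expansion coefficients is due to Katz \cite{Kz}.
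Beukers and Vlasenko \cite{BV} developed it, with constant terms as period maps on
$p$-adically completed modules of forms.
What we add is the evaluation of such a map on the regulator cocycle.

\medskip

\noindent{\bf Notation.}
Throughout, $p$ is a prime not dividing $n_0\cdots n_d$.
Let $W=W(\overline\F_p)$, with Frobenius $w\mapsto w^F$ and fraction field $K$.
A hat denotes $p$-adic completion, and a subscript $K$ denotes $K\ot_W(-)$.
Put $A=W[t,(t-t^2)^{-1}]$, $D=t\frac{d}{dt}$ and
\[
I_+=\{\ui=(i_0,\ldots,i_d)\in\Z^{d+1}\mid 0<i_k<n_k\}.
\]
For $\ui\in I_+$ we write $-\ui=(n_k-i_k)_k$ and $\ua=(a_k)_k$ with $a_k=1-i_k/n_k$.

\section{$p$-adic Hypergeometric Functions}
\subsection{Contiguous hypergeometric series}
For $\ub\in\Z_p^{d+1}$ put
\[
F_\ub(t)=\sum_{m\geq0}\frac{(b_0)_m}{m!}\cdots\frac{(b_d)_m}{m!}\,t^m\in1+t\Z_p[[t]],
\]
where $(b)_m=b(b+1)\cdots(b+m-1)$. A comparison of coefficients shows that $F_\ub$ spans
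the kernel of
\[
P_\ub=D^{d+1}-t(D+b_0)\cdots(D+b_d)
\]
on $K((t))$.

\begin{lem}\label{contig}
Let $\ui\in I_+$. The module $M_\ub=\sum_{j\geq0}\Q[t]D^jF_\ub$ is the same for all
$\ub\in\ua+\Z^{d+1}$.
\end{lem}
\begin{pf}
Let $\ub^+$ be obtained from $\ub$ by adding $1$ to $b_k$. Then
\[
(D+b_k)F_\ub=b_kF_{\ub^+},\qquad
D^{d+1}F_\ub=b_k\,t\prod_{l\neq k}(D+b_l)F_{\ub^+}.
\]
Since $b_k\neq0$, the first identity gives $F_{\ub^+}\in M_\ub$.
Since $D+b_k$ and $D^{d+1}$ are coprime in $\Q[D]$, the two together give $F_\ub\in M_{\ub^+}$.
\end{pf}

\subsection{Dwork's theorem}
The Dwork prime of $a\in\Z_p$ is the element $a'\in\Z_p$ with $pa'-a\in\{0,\ldots,p-1\}$.
If $p\nmid n$ and $0<i<n$, then
\begin{equation}\label{prime}
(1-i/n)'=1-j/n,\qquad\text{where }0<j<n,\quad pj\equiv i\bmod n.
\end{equation}
Thus $\ua\mapsto\ua'$ permutes the tuples attached to $I_+$.
Let $[F_\ua]_{<p}$ be the sum of the terms of $F_\ua$ of degree $<p$, and put
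\[
h(t)=\prod_{\ui\in I_+}[F_\ua]_{<p},\qquad \wh B=A[h(t)^{-1}]^\wedge.
\]
The polynomial $h$ has the same zeros modulo $p$ as the one in \cite[\S4.1]{As2}.
The natural map $\wh B\to W((t))^\wedge$ is injective modulo $p$. Hence it is injective, and
\begin{equation}\label{sat}
\wh B_K\cap W((t))^\wedge=\wh B,
\end{equation}
as in the $q$-expansion principle.

\begin{thm}[{\cite[Theorems 2, 3]{Dw}}]\label{dwork}
The series $\phi_\ua=F_\ua(t)/F_{\ua'}(t^p)$ lies in $\Z_p[t,h(t)^{-1}]^\wedge$, and
$\phi_\ua\equiv[F_\ua]_{<p}$ modulo $p$.
\end{thm}

\begin{prop}\label{ratio}
Let $\ui\in I_+$. Then $D^jF_\ua/F_\ua\in\wh B$ for all $j\geq0$, and
$F_\ub/F_\ua\in\wh B$ for all $\ub\in\ua+\Z^{d+1}$.
\end{prop}
\begin{pf}
The first assertion is also Dwork's; we recall the argument.
The ring $\wh B$ is stable under $D$ and $t\mapsto t^p$, and $\phi_\ua$ is a unit in it.
The series $r_\ua=DF_\ua/F_\ua$ satisfies
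$r_\ua(t)=D\phi_\ua/\phi_\ua+p\,r_{\ua'}(t^p)$. Iterating, we get $r_\ua\in\wh B$, and so
$D^jF_\ua/F_\ua=(D+r_\ua)^j(1)\in\wh B$.
By Lemma \ref{contig}, $F_\ub/F_\ua$ therefore lies in $\wh B_K$.
It also lies in $\Z_p[[t]]$, so \eqref{sat} applies.
\end{pf}

\subsection{Functions of logarithmic type \cite{New}}
Let $\wt\psi_p$ be the continuous function on $\Z_p$ with
$\wt\psi_p(m)=\sum_{0<k<m,\,p\nmid k}1/k$ for integers $m>0$.
Let $c\in1+pW$, and let $\sigma$ be the Frobenius which extends $F$ by $\sigma(t)=ct^p$. Put
\[
G^{(\sigma)}_\ua(t)=\sum_{k=0}^d\wt\psi_p(a_k)-p^{-1}\log c
+\int_0^t\bigl(F_\ua(t)-F_{\ua'}(ct^p)\bigr)\frac{dt}{t},\qquad
\cF^{(\sigma)}_\ua(t)=\frac{G^{(\sigma)}_\ua(t)}{F_\ua(t)},
\]
where the integral sends $t^m$ to $t^m/m$.
The constant term will arise from the $p$-adic analogue of Gauss's digamma formula.
This is known (\cite{Di}, \cite[\S2.3]{New}), and we include a short version of the proof in
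\cite{New}. Put
\[
L(z)=p^{-1}\log\frac{1-z^p}{(1-z)^p}=\sum_{k>0,\,p\nmid k}\frac{z^k}{k}
\ \in\Z_p[z,(1-z)^{-1}]^\wedge.
\]

\begin{lem}\label{gauss}
If $p\nmid n$ and $0<i<n$, then
$\displaystyle\sum_{\zeta\in\mu_n\setminus\{1\}}(1-\zeta^{-i})L(\zeta)=\wt\psi_p(1-i/n)$.
\end{lem}
\begin{pf}
Call the sum $S$, and let $q=1+ne$ be a power of $p$.
Below, $k$ runs over the integers prime to $p$ with $0<k<q$.
We have $(1-z^q)L(z)\equiv\sum_kz^k/k$ modulo $q$, as can be checked in $(\Z/q)[[z]]$.
Since $\zeta^q=\zeta$ and $(1-\zeta^{-i})/(1-\zeta)=-\sum_{r=1}^i\zeta^{-r}$, we obtain
\[
S\equiv-\sum_k\sum_{r=1}^i\sum_{\zeta\neq1}\frac{\zeta^{k-r}}{k}
=i\,\wt\psi_p(q+1)-\sum_{k=r+nm}\frac nk\mod q,
\]
where $1\leq r\leq i$ and $0\leq m<e$ in the last sum.
There $-k/n\equiv re-m$, and $re-m$ runs once over the integers in $[1,ie]$ prime to $p$.
Hence $S\equiv i\,\wt\psi_p(q+1)+\wt\psi_p(1+ie)$ modulo $q$.
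As $q$ grows, $e\to-1/n$ in $\Z_p$ and $\wt\psi_p(q+1)\to\wt\psi_p(1)=0$.
\end{pf}

\section{Hypergeometric Schemes}
\subsection{Review from \cite{As1}}
Let $U$ be the smooth affine $A$-scheme defined by \eqref{U}.
It is the complement of a relative simple normal crossing divisor in a smooth projective
$A$-scheme \cite[Proposition 2.1]{As1}. In particular the de Rham cohomology of $U_K/A_K$
and its weight filtration $W_\bullet$ commute with passing to a fiber.
The group $\Gamma=\mu_{n_0}\times\cdots\times\mu_{n_d}$ acts on $U$ by scaling the $x_k$.
Let $H(\ui)\subset H^d_\dR(U_K/A_K)$ be the eigenspace of the character
$\zeta_0^{i_0}\cdots\zeta_d^{i_d}$. For $\ui\in I_+$, put
\[
\omega_\ui=n_0^{-1}x_0^{i_0-n_0}x_1^{i_1-1}\cdots x_d^{i_d-1}
\frac{dx_1\wedge\cdots\wedge dx_d}{(1-x_1^{n_1})\cdots(1-x_d^{n_d})}.
\]

\begin{thm}[{\cite[\S2.4, \S3.2, Corollary 3.6]{As1}}]\label{deRham}
Put $H=W_dH^d_\dR(U_K/A_K)$. Then $H=\bigoplus_{\ui\in I_+}H(\ui)$.
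For $\ui\in I_+$, the form $\omega_\ui$ is regular on $U$, and its class comes from
cohomology with compact support. One has $P_\ua\omega_\ui=0$ for the Gauss--Manin connection, and
$\omega_\ui,D\omega_\ui,\ldots,D^d\omega_\ui$ is an $A_K$-basis of $H(\ui)$.
\end{thm}

\subsection{The pairing $Q$ and the unit root vectors}\label{unit-sect}
By Theorem \ref{deRham}, $H$ is the image of $H^d_{\dR,c}(U_K/A_K)$ in $H^d_\dR(U_K/A_K)$.
Poincar\'e duality therefore induces a perfect, horizontal, $\Gamma$-invariant pairing
\[
Q:H\ot_{A_K}H\lra A_K.
\]
This is the pairing of \cite[\S3.2]{As2}, in its description by compact supports.

The unit root vectors are defined as follows \cite[\S4.1]{As2}.
Let $\check\ua=(1-a_k)_k$ be the tuple attached to $-\ui$, and write
$P_{\check\ua}=(1-t)\sum_{j=0}^{d+1}q_jD^j$ with $q_j\in A$ and $q_{d+1}=1$. Put
\[
y_d=(1-t)F_\ua,\qquad y_{j-1}=q_jy_d-Dy_j\quad(1\leq j\leq d),
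\]
\[
\wh\eta_{-\ui}=\sum_{j=0}^dy_jD^j\omega_{-\ui},\qquad\eta_{-\ui}=F_\ua^{-1}\,\wh\eta_{-\ui}.
\]
By Proposition \ref{ratio}, $\eta_{-\ui}\in\wh B_K\ot_{A_K}H(-\ui)$.
The recursion and $P_{\check\ua}\omega_{-\ui}=0$ give
\begin{equation}\label{horizontal}
D\wh\eta_{-\ui}=(Dy_0-q_0y_d)\,\omega_{-\ui}
=-\Bigl(\sum_{j=0}^{d+1}(-D)^j(q_jy_d)\Bigr)\omega_{-\ui}=0.
\end{equation}
Indeed, the last sum is the value on $F_\ua$ of the adjoint of $P_{\check\ua}$, and this adjoint is
$(-D)^{d+1}-\prod_k(1-a_k-D)\circ t=(-1)^{d+1}P_\ua$.

\section{Diagonals and Unit Root Vectors}
\subsection{The period map}
Let $V=\Spec R$ be the open set $x_0\cdots x_d\neq0$ of $U$. Thus
\[
R=W[x_0^{\pm1},\ldots,x_d^{\pm1},(t-t^2)^{-1}],\qquad t=u_0\cdots u_d,\qquad u_k=1-x_k^{n_k}.
\]
The ring $R$ is \'etale over $W[u_0^{\pm1},\ldots,u_d^{\pm1}]$. So the derivations
$D_k=u_k\partial/\partial u_k$ act on $R$, and they commute with $\Gamma$.
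The module $\Omega^d_{R/A}$ is free on
\[
\Omega=\frac{(-1)^d}{n_0\cdots n_d}\,\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_d}{u_d},
\qquad\text{and}\qquad\omega_\ui=x_0^{i_0-n_0}\cdots x_d^{i_d-n_d}\,\Omega.
\]
Fix $\ui\in I_+$, and consider the $A$-linear maps
\[
R\overset{\pi_\ui}{\lra}R\overset{\iota}{\lra}W[[u_0,\ldots,u_d]][t^{-1}]
\overset{\Delta}{\lra}W((t)).
\]
Here $\pi_\ui$ is the projector onto the $\ui$-eigenspace of $\Gamma$,
$\iota$ is the expansion $x_k\mapsto(1-u_k)^{1/n_k}$ by the binomial series,
and $\Delta$ is the diagonal
\[
\Delta\Bigl(\sum\gamma_{m_0,\ldots,m_d}u_0^{m_0}\cdots u_d^{m_d}\Bigr)=\sum_m\gamma_{m,\ldots,m}t^m.
\]
We define the {\it period} and the {\it normalized period} of $\beta=g\Omega\in\Omega^d_{R/A}$ by
\[
\Per_\ui(\beta)=\Delta\iota\pi_\ui(g),\qquad\lambda_\ui(\beta)=\Per_\ui(\beta)/F_\ua(t).
\]
All these maps extend to the $p$-adic completions, and we keep the same names for the extensions.

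\begin{prop}\label{key}
The map $\lambda_\ui$ vanishes on exact forms, $\lambda_\ui(\omega_\ui)=1$, and
\[
\lambda_\ui(\wh R\,\Omega)\subset\wh B.
\]
\end{prop}
\begin{pf}
For every $k$, the definition of $\Delta$ gives
\begin{equation}\label{commute}
\Per_\ui(D_k(g)\Omega)=D\Per_\ui(g\Omega).
\end{equation}
Since $\sum_kdu_k/u_k=0$ in $\Omega^1_{R/A}$, an exact $d$-form is a sum of forms
$(D_k-D_0)(g)\Omega$. So its period is zero.

The $A$-module $R$ is spanned by the Laurent monomials $g=x_0^{j_0}\cdots x_d^{j_d}$.
We have $\pi_\ui(g)=0$ unless $j_k\equiv i_k$ mod $n_k$ for all $k$.
In that case $\ub=(-j_k/n_k)_k$ lies in $\ua+\Z^{d+1}$, and
\[
\Per_\ui(g\Omega)=\Delta\bigl((1-u_0)^{-b_0}\cdots(1-u_d)^{-b_d}\bigr)=F_\ub(t).
\]
In particular $\Per_\ui(\omega_\ui)=F_\ua$.
Proposition \ref{ratio} now shows $\lambda_\ui(R\,\Omega)\subset\wh B$.
Since $\wh B$ is $p$-adically complete, the same holds for $\wh R\,\Omega$.
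\end{pf}

\subsection{Comparison with the pairing}
By restriction to $V$, the maps $\Per_\ui$ and $\lambda_\ui$ are defined on $H$.
On $V/W$ we have $d(g\Omega)=\frac{dt}{t}\wedge D_0(g)\Omega$, so the Gauss--Manin connection
is $D[g\Omega]=[D_0(g)\Omega]$. Hence $\Per_\ui$ commutes with $D$, by \eqref{commute}.

\begin{prop}\label{compare}
The function $C=Q(\omega_\ui,\eta_{-\ui})$ is a non-zero constant, and
\[
Q(\beta,\eta_{-\ui})=C\,\lambda_\ui(\beta)\qquad\text{for all }\beta\in H.
\]
\end{prop}
\begin{pf}
The maps $Q(-,\wh\eta_{-\ui})$ and $\Per_\ui$ from $H$ to $K((t))$ are $A_K$-linear.
Both vanish on the eigenspaces other than $H(\ui)$, and both commute with $D$,
the first by \eqref{horizontal}.
The series $Q(\omega_\ui,\wh\eta_{-\ui})$ is killed by $P_\ua$, so it equals
$CF_\ua=C\Per_\ui(\omega_\ui)$ with $C\in K$.
As the $D^j\omega_\ui$ span $H(\ui)$, we get $Q(-,\wh\eta_{-\ui})=C\Per_\ui$.
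Here $C\neq0$, because $Q$ is perfect and $\wh\eta_{-\ui}\neq0$. Now divide by $F_\ua$.
\end{pf}

\section{Syntomic Regulators of Higher Ross symbols}
\subsection{Kato's cocycle \cite{Ka}}\label{kato-sect}
Let $\varphi$ be a lifting of Frobenius to the $p$-adic completion of a smooth $W$-algebra.
For a unit $f$, put
\[
\ell_\varphi(f)=p^{-1}\log\frac{f^p}{\varphi(f)},\qquad
\dlog_\varphi f=p^{-1}\dlog\varphi(f)=\dlog f-d\ell_\varphi(f).
\]
For units $f_0,\ldots,f_d$, put
\begin{equation}\label{theta}
\theta_\varphi=(-1)^d\sum_{k=0}^d(-1)^k\ell_\varphi(f_k)
\bigwedge_{l<k}\dlog_\varphi f_l\wedge\bigwedge_{l>k}\dlog f_l.
\end{equation}

Let $\alpha\in W$ with $\alpha\not\equiv0,1$ mod $p$, and suppose $p>d+1$.
The log syntomic complex of weight $d+1$ of $U_\alpha$ is the mapping fiber of
$1-p^{-d-1}\varphi$, from $\mathrm{Fil}^{d+1}$ of the log de Rham complex to the whole complex.
In relative dimension $d$ the former is acyclic. So the regulator is a map
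\begin{equation}\label{reg}
\reg_\syn:K_{d+1}(U_\alpha)\lra H^{d+1}_\syn(U_\alpha,\Q_p(d+1))\cong H^d_\dR(U_{\alpha,K}/K).
\end{equation}
We use the following two standard facts.
\begin{description}
\item[(R1)] The map \eqref{reg} commutes with the automorphisms of $U_\alpha/W$
(functoriality of the regulator, \cite[Theorem 7.5]{Be}, \cite[Theorem A]{NN}).
\item[(R2)] Let $Y\subset U_\alpha$ be an affine open set, and $\varphi$ a lifting of Frobenius to
$\O(Y)^\wedge$. For $f_k\in\O(U_\alpha)^\times$, the image of $\reg_\syn\{f_0,\ldots,f_d\}$ in
\[
\wh H^d(Y)=\Q\ot\varprojlim_m\ \Omega^d_{\O(Y)/W}\big/\bigl(p^m\Omega^d_{\O(Y)/W}+d\Omega^{d-1}_{\O(Y)/W}\bigr)
\]
is the class of $\theta_\varphi$.
\end{description}
Fact {\bf(R2)} is the definition of the symbol map, to which the regulator restricts on Milnor
symbols (\cite[Chapter I, \S\S2--3]{Ka}, \cite[\S2.2]{Ts}).
Namely, a unit $f$ goes to the cocycle $(\dlog f,\ell_\varphi(f))$, and the product of $d+1$
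such cocycles is $(0,(-1)^d\theta_\varphi)$.

The isomorphism in \eqref{reg} involves a choice of sign. We send $(0,\beta)$ to $(-1)^d\beta$.
This matches \cite{As2}, where the extension attached to $\Ross$ is normalized by
$\dlog\Ross=D(e_\Ross)\wedge\frac{dt}{t}$.
With the choice $(0,\beta)\mapsto\beta$, formula \eqref{main-eq} would acquire a factor $(-1)^d$.

\subsection{The period of the cocycle}
From now on $f_k=(1-x_k)/(1-\nu_kx_k)$. Let $\sigma(t)=ct^p$ with $c\in1+pW$, and put
$c_0=c$ and $c_1=\cdots=c_d=1$. Define a lifting $\varphi$ of Frobenius to $\wh R$ by
\[
\varphi(x_k)=x_k^p\left(\frac{1-c_ku_k^p}{(1-u_k)^p}\right)^{1/n_k}.
\]
The fraction lies in $1+pR$, and the root is given by the binomial series. Then
\[
\varphi(u_k)=c_ku_k^p,\qquad\varphi(t)=ct^p,\qquad\iota\varphi(x_k)=(1-c_ku_k^p)^{1/n_k}.
\]
Moreover $\varphi$ commutes with $\Gamma$, since $\zeta^F=\zeta^p$ for $\zeta\in\mu_{n_k}$.
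The identity $\nu x/(1-\nu x)=\sum_{j=1}^{n}\nu^jx^j/(1-x^n)$ for $\nu\in\mu_n$ gives
\begin{equation}\label{g}
\dlog f_k=g_k\frac{du_k}{u_k},\quad\dlog_\varphi f_k=\varphi(g_k)\frac{du_k}{u_k},
\qquad g_k=\frac1{n_k}\sum_{j=1}^{n_k-1}(1-\nu_k^j)x_k^{j-n_k}.
\end{equation}
The functions $g_k$, $\varphi(g_k)$ and $\ell_\varphi(f_k)$ depend on $x_k$ alone.
In the next lemma we fix $k$ and drop it from the notation (so $c$ means $c_k$),
and $\pi_i$ is the projector for the group $\mu_n$.

\begin{lem}\label{one}
Put $\kappa=(1-\nu^i)/n$. Then
\begin{align*}
\iota\pi_i(g)&=\kappa\,(1-u)^{-a},\\
\iota\pi_i(\varphi(g))&=\kappa\,(1-cu^p)^{-a'},\\
\iota\pi_i(\ell_\varphi(f))&=\kappa\Bigl(\wt\psi_p(a)-p^{-1}\log c
+\int_0^u\bigl((1-u)^{-a}-(1-cu^p)^{-a'}\bigr)\frac{du}{u}\Bigr).
\end{align*}
\end{lem}
\begin{pf}
The first formula is the term $j=i$ of \eqref{g}.
The second comes from the term with $pj\equiv i$ mod $n$, by \eqref{prime} and
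$(1-\nu^j)^F=1-\nu^i$.
Since $d\ell_\varphi(f)=(g-\varphi(g))du/u$, they imply the third up to its constant term.

For $\zeta\in\mu_n$ put $\ell_\zeta=\ell_\varphi(1-\zeta x)$, the translate of $\ell_1$ by $\zeta$.
Then $\ell_\varphi(f)=\ell_1-\ell_\nu$ and
$\sum_\zeta\ell_\zeta=\ell_\varphi(u)=-p^{-1}\log c$. Hence
\[
\pi_i(\ell_\varphi(f))=\kappa\sum_\zeta\zeta^{-i}\ell_\zeta
=\kappa\Bigl(-p^{-1}\log c-\sum_{\zeta\neq1}(1-\zeta^{-i})\ell_\zeta\Bigr).
\]
Both $\iota(x)$ and $\iota\varphi(x)$ equal $1$ at $u=0$. So for $\zeta\neq1$ the series
$\iota(\ell_\zeta)$ lies in $W[[u]]$ and has constant term $-L(\zeta)$.
Lemma \ref{gauss} finishes the proof.
\end{pf}

\begin{thm}\label{main-1}
For every $c\in1+pW$ and $\ui\in I_+$,
\[
\lambda_\ui(\theta_\varphi)=(1-\nu_0^{i_0})\cdots(1-\nu_d^{i_d})\,\cF^{(\sigma)}_\ua(t).
\]
In particular $\cF^{(\sigma)}_\ua(t)\in\wh B$.
\end{thm}
\begin{pf}
In $\Omega^d_{R/A}$ the form $(-1)^k\bigwedge_{l\neq k}du_l/u_l$ does not depend on $k$.
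So \eqref{theta} and \eqref{g} give
\[
\theta_\varphi=n_0\cdots n_d\sum_{k=0}^d
\varphi(g_0)\cdots\varphi(g_{k-1})\,\ell_\varphi(f_k)\,g_{k+1}\cdots g_d\cdot\Omega.
\]
Fix $m\geq0$, and let $\kappa_kv_k$, $\kappa_kw_k$, $\kappa_kz_k$ be the coefficients of $u_k^m$
in the three series of Lemma \ref{one}, factored as they are there.
The coefficient of $t^m$ in $\Per_\ui(\theta_\varphi)$ is then
$\prod_k(1-\nu_k^{i_k})$ times
\[
\sum_{k=0}^dw_0\cdots w_{k-1}\,z_k\,v_{k+1}\cdots v_d.
\]
If $m=0$, then $v_k=w_k=1$ and the sum is $\sum_k\wt\psi_p(a_k)-p^{-1}\log c$.
If $m>0$, then $z_k=(v_k-w_k)/m$ and the sum telescopes to
\[
(v_0\cdots v_d-w_0\cdots w_d)/m.
\]
The two products are the coefficients of $t^m$ in $F_\ua(t)$ and in $F_{\ua'}(ct^p)$.
No negative power of $t$ occurs. Hence
$\Per_\ui(\theta_\varphi)=\prod_k(1-\nu_k^{i_k})\cdot G_\ua^{(\sigma)}(t)$, which is the formula.
If each $\nu_k$ is a primitive $n_k$-th root of unity, the product is a unit of $W$.
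So the last assertion follows from Proposition \ref{key}.
\end{pf}

\subsection{The regulator formula}
\begin{thm}\label{main-2}
Suppose that $p\nmid n_0\cdots n_d$ and $p>d+1$.
Let $\alpha\in W$ be such that $\alpha(1-\alpha)h(\alpha)$ is a unit, and let
$\sigma(t)=\alpha^F\alpha^{-p}t^p$.
Then $\reg_\syn(\Ross|_{U_\alpha})\in W_dH^d_\dR(U_{\alpha,K}/K)$, and for every $\ui\in I_+$
\[
\frac{Q(\reg_\syn(\Ross|_{U_\alpha}),\eta_{-\ui})}{Q(\omega_\ui,\eta_{-\ui})}
=(1-\nu_0^{i_0})\cdots(1-\nu_d^{i_d})\,\cF^{(\sigma)}_\ua(t)|_{t=\alpha}.
\]
Here $Q$, $\omega_\ui$, $\eta_{-\ui}$ and $\cF_\ua^{(\sigma)}$ are specialized by the map
$\wh B\to W$, $t\mapsto\alpha$.
\end{thm}
\begin{pf}
Write $\rho=\reg_\syn(\Ross|_{U_\alpha})$.
For each $k$ we have $\prod_{\zeta\in\mu_{n_k}}f_k(\zeta x_k)=1$, so the translates of $\Ross$
under $\mu_{n_k}$ add up to zero.
By {\bf(R1)}, $\rho$ has no eigencomponent on which some $\mu_{n_k}$ acts trivially.
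Hence $\rho\in W_dH^d_\dR(U_{\alpha,K}/K)$ by Theorem \ref{deRham}.

By Proposition \ref{key}, $\lambda_\ui$ specializes at $t=\alpha$ to a $W$-linear map
$\Omega^d_{\O(V_\alpha)/W}\to W$ which kills exact forms.
Reducing modulo $p^m$ and passing to the limit, we get a map
\[
\lambda_{\ui,\alpha}:\wh H^d(V_\alpha)\lra K,\qquad
\lambda_{\ui,\alpha}(\beta|_{t=\alpha})=\lambda_\ui(\beta)|_{t=\alpha}\quad(\beta\in\wh R\,\Omega).
\]
By Proposition \ref{compare}, the left hand side of the formula is
$\lambda_{\ui,\alpha}(\rho|_{V_\alpha})$.

Now take $c=\alpha^F\alpha^{-p}$. Then $\varphi(t-\alpha)=c(t^p-\alpha^p)$ is divisible by $t-\alpha$,
so $\varphi$ induces a lifting of Frobenius to $\O(V_\alpha)^\wedge$.
By {\bf(R2)}, the image of $\rho$ in $\wh H^d(V_\alpha)$ is the class of $\theta_\varphi|_{t=\alpha}$.
Therefore $\lambda_{\ui,\alpha}(\rho|_{V_\alpha})=\lambda_\ui(\theta_\varphi)|_{t=\alpha}$,
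and Theorem \ref{main-1} gives the formula.
\end{pf}

The condition $p>d+1$ was used only to define the syntomic complex in \S\ref{kato-sect}.

\begin{rem}\rm
In \cite{As2}, the formula is deduced from a version over the base \cite[Theorem 5.3]{As2}.
There $p>\mathrm{lcm}(n_0,\ldots,n_d)$, the constant $c$ is arbitrary, $t$ is not specialized,
and the regulator is replaced by the class $e_\Ross-\Phi(e_\Ross)$ of an extension of
filtered $F$-isocrystals. We did not need this version, but it also follows.
By the explicit formula for the symbol map in \cite[\S2]{AM}, that class is represented by
$\theta_{\varphi'}$, where $\varphi'$ is an overconvergent lifting of Frobenius on $U$ which extends $\sigma$.
It lies in $\wh B_K\ot H$ by the argument with $\mu_{n_k}$ above.
In view of Proposition \ref{compare} and Theorem \ref{main-1}, it remains to see that
$\lambda_\ui(\theta_{\varphi'})=\lambda_\ui(\theta_\varphi)$.

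By \'etaleness there is a unique lifting of Frobenius $\varphi_s:\wh R\to R[s]^\wedge$ over $\sigma$ with
$\varphi_s(u_k)=(1-s)\varphi(u_k)+s\varphi'(u_k)$ for $1\leq k\leq d$.
Formula \eqref{theta} defines a $d$-form $\theta_{\varphi_s}$ on $R[s]^\wedge$ relative to $A$.
Its differential is $\pm(1-p^{-d-1}\varphi_s)\dlog\Ross$, which vanishes because $\Omega^{d+1}_{R/A}=0$.
So the part of $\theta_{\varphi_s}$ without $ds$ has an exact derivative with respect to $s$.
Its image under $\lambda_\ui$ is therefore constant in $s$, and we compare $s=0$ with $s=1$.
\end{rem}

\end{document}
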